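\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\re}{\mathsf{A}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\tick}{\mathsf{tick}}
\newcommand{\all}{\mathsf{All}}
\newcommand{\texists}{\overline{\exists}}
\newcommand{\tforall}{\overline{\forall}}
\newcommand{\lem}{{\vdash}}
\newcommand{\rem}{{\dashv}}

\begin{document}
\title{2-Way 1-Clock ATA \& Its Logics:\\ A Short Proof by Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{2-Way 1-Clock ATA \& Its Logics: A Short Proof}
\institute{}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Krishna, Madnani, Mazo
and Pandya. Over finite timed words, 2-way 1-clock alternating timed automata
with reset free loops, the temporal logic PnEMTL and the monadic logic GQMSO
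have the same expressive power, and so do their non-adjacent fragments. The
original proof abstracts timed words by interval words, turns 2-way
alternating automata into 1-way automata, and normalizes the languages of
these automata. We replace these steps by one substitution: a time window that
occurs positively in a formula can be replaced by the segment between two
guessed points of the window. The same substitution removes the alternation of
metric quantifiers. The only outside result used in proving the equivalences
is the B\"uchi--Elgot--Trakhtenbrot theorem.
\end{abstract}

\section{Introduction and Related Work}

The theorems of B\"uchi and Kamp let us move between automata, temporal logic
and classical logic over words. For timed words, a natural automaton model on
which to base such theorems is the 1-clock alternating timed automaton (1-ATA)
of Ouaknine and Worrell \cite{OW05} and Lasota and Walukiewicz \cite{LW08}.
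Krishna, Madnani and Pandya \cite{KMP18} characterized the 1-ATA with reset
free loops (rfl) by two future time logics. One of these extends the guarded
metric quantifiers of Hirshfeld and Rabinovich \cite{HR06}. Krishna, Madnani,
Mazo and Pandya \cite[Theorem~1]{Source} then added the past and proved
\begin{equation}\label{eq:main}
\text{2-way 1-ATA-rfl}~\cong~\text{PnEMTL}~\cong~\text{GQMSO}.
\end{equation}
They proved the same for the \textbf{non-adjacent} fragments of the three
formalisms, in which a lower time bound never equals an upper time bound
measured from the same point. These fragments are decidable.

The hard direction goes from automata to logic. The region abstraction of
\cite{KMP18} does not suffice, because neighbouring regions are adjacent. The
proof in \cite{Source} therefore simulates the automaton by an untimed 2-way
alternating automaton over \emph{interval words}, and makes it 1-way by a
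theorem of Geffert and Okhotin \cite{GO14}. Following \cite{KMMP21}, it then
collapses and normalizes interval words, partitions them into types, builds an
automaton for the normal forms of each type, and cuts that automaton into
modalities. The translation from GQMSO to PnEMTL also goes through interval
words, after a separate case analysis has removed universal metric
quantifiers.

Our contribution is a proof of (\ref{eq:main}), and of its non-adjacent
version, with no interval words, normal forms or types, and with no conversion
of 2-way automata. It follows the cycle
\[
\text{PnEMTL}~\subseteq~\text{2-way 1-ATA-rfl}~\subseteq~\text{GQMSO}
~\subseteq~\text{PnEMTL}.
\]
Between resets, a clock guard holds on a window of consecutive positions.
Acceptance is an MSO property of these windows, and it is \textbf{monotone} in
them. So it is enough to guess two points of each window and to use the
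segment between them in place of the window (Lemma~\ref{lem:window}). We never
check that the segment is the whole window. Thus no new interval is needed,
and non-adjacency is preserved. The same lemma removes universal metric
quantifiers.

Several ingredients are taken from earlier work. The observation that a window
is determined by its first and last points underlies both the normalization in
\cite{KMMP21} and \cite[Theorem~4]{Source}. Our saving comes from combining it
with monotonicity in a formula, before any finite automaton is built. The
chaining of automata in Lemma~\ref{lem:chain} and the cutting in
Lemma~\ref{lem:cut} are as in \cite{Source,KMMP21}. Dualization of 1-ATA is
from \cite{OW05,LW08}. Describing 2-way automata by closed sets of states is
classical; see Vardi \cite{Vardi89}. All these steps are proved below.

The journal version \cite{KMMP23} of \cite{KMMP21} also treats the two logics.
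Later work \cite{HM23,HM24,HKMMP25} compares metric quantifiers with counting,
Pnueli and freeze modalities. We know of no proof of the full theorem other
than the one in \cite{Source}.

\section{Preliminaries}

Fix a finite set $\Sigma$ of propositions and put
$\Gamma=2^\Sigma\setminus\{\emptyset\}$. A \emph{timed word} is a sequence
$\rho=(\sigma_1,\tau_1)\dots(\sigma_n,\tau_n)$ with $n\ge1$,
$\sigma_i\in\Gamma$ and real time stamps $0=\tau_1\le\dots\le\tau_n$. Its
\emph{positions} are $1,\dots,n$. An \emph{interval} is a non-empty real
interval with end points in $\mathbb{Z}\cup\{\pm\infty\}$ that is contained in
$[0,\infty)$ or in $(-\infty,0]$. We write $-I$ for $\{-r\mid r\in I\}$ and
$L^R$ for the reversal of a language $L$.

We use the B\"uchi--Elgot--Trakhtenbrot (BET) theorem
\cite{Buchi,Elgot,Trakhtenbrot} in the following form. \emph{Given an
MSO$[<]$ formula $\phi(y_1,\dots,y_r)$ over a finite alphabet, one can
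construct a finite automaton that accepts exactly the words in which $r$
positions $i_1<\dots<i_r$ are underlined and $\phi(i_1,\dots,i_r)$ holds.}

\subsection{MSO with Guarded Metric Quantifiers}

GQMSO is MSO$[<]$ over the positions of a timed word, with a predicate for
each $a\in\Sigma$ and with \emph{blocks} as further atomic formulae. A block
has the form
\[
\psi(t)=\mathcal{Q}_1t_1\dots\mathcal{Q}_kt_k.\ \phi(t,t_1,\dots,t_k).
\]
Its \emph{body} $\phi$ is a GQMSO formula with no other free variables, of
either order. Each $\mathcal{Q}_jt_j$ is a \emph{metric quantifier}
$\texists t_j\in t{+}I_j$ or $\tforall t_j\in t{+}I_j$, which ranges over the
positions $t_j$ with $\tau_{t_j}-\tau_t\in I_j$. For $k=0$ the block is just
its body. The alternation free fragment \textbf{AF-GQMSO} uses only
$\texists$ in its blocks.

\subsection{MTL with Pnueli Automata Modalities}

The formulae of PnEMTL are built from $\Sigma$ using $\neg$, $\wedge$ and the
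modalities
\[
\F^k_{I_1,\dots,I_k}(\re_1,\dots,\re_{k+1})(S),\qquad
\Pa^k_{I_1,\dots,I_k}(\re_1,\dots,\re_{k+1})(S).
\]
Here $I_j\subseteq[0,\infty)$, $S$ is a finite set of formulae, and the
$\re_j$ are finite automata over $2^S$, which we identify with their
languages. Let $S_h$ be the set of formulae of $S$ that hold at position $h$.
The $\F$ modality holds at $i_0$ iff there are \emph{witnesses}
$i_1,\dots,i_k$ with $i_0<i_1<\dots<i_k\le i_{k+1}:=n$ such that
\[
\tau_{i_j}-\tau_{i_0}\in I_j\ \ (1\le j\le k),\qquad
S_{i_{j-1}+1}\dots S_{i_j}\in\re_j\ \ (1\le j\le k{+}1).
\]
The $\Pa$ modality is its mirror image. It asks for
$i_0>i_1>\dots>i_k\ge i_{k+1}:=1$ with $\tau_{i_0}-\tau_{i_j}\in I_j$ and
$S_{i_{j-1}-1}\dots S_{i_j}\in\re_j$.\footnote{The displayed definition in
\cite{Source} has $i_k<n$ and $i_k>1$. Taken literally, this would hide the
time stamps of two-letter words from the logic, so we allow equality, as in
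\cite{KMMP21}. That display also includes $i_k$ in the last segment, while the
proofs in \cite{Source} exclude it. This makes no difference: in one direction
prefix $\re_{k+1}$ by an arbitrary letter, and in the other take a disjunction
over the value of $S_{i_k}$.}

We allow $k=0$, which adds no power. Writing $\all=(2^S)^*$, the formula
$\F^0(\re)(S)$ is $\F^1_{[0,\infty)}(\re,\{\varepsilon\})(S)$, with the extra
disjunct $\neg\F^1_{[0,\infty)}(\all,\all)(S)$ if $\varepsilon\in\re$. The
same applies to $\Pa^0$.

\subsection{Expressive Equivalence}

A PnEMTL formula, a GQMSO formula $\phi(t)$ and an automaton each define a set
of pairs $\rho,i$, where $i$ is a position of $\rho$. Two of them are
\emph{equivalent} if they define the same set. We write
$\mathcal{X}\subseteq\mathcal{Y}$ if from each member of $\mathcal{X}$ one can
compute an equivalent member of $\mathcal{Y}$, and
$\mathcal{X}\cong\mathcal{Y}$ if this holds in both directions.

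\section{Two Way 1-clock Alternating Timed Automata}

A \emph{2-way 1-ATA} has a clock $x$, a finite set of locations, and an
initial location $\mathit{init}$. Each location $q$ is \emph{forward}
($d_q=1$) or \emph{backward} ($d_q=-1$). For
$\sigma\in\Gamma\cup\{\lem,\rem\}$, the transition $\delta(q,\sigma)$ is a
positive Boolean combination of $\top$, $\bot$, locations $p$, resets $x.p$
and \emph{guards} $x\in I$. Only forward locations occur in $\delta(q,\lem)$,
and only backward ones in $\delta(q,\rem)$. Unspecified transitions are
$\bot$.

The input is extended by the end markers $\sigma_0=\lem$ and
$\sigma_{n+1}=\rem$, with $\tau_0=\tau_1$ and $\tau_{n+1}=\tau_n$. A
\emph{state} $(q,\mu,h)$ consists of a location, a real clock value and a head
index $0\le h\le n+1$. Put $h'=h+d_q$ and $\mu'=\mu+\tau_{h'}-\tau_h$. The
\emph{accepting} states form the least set closed under the following rule.
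\begin{quote}
The state $(q,\mu,h)$ is accepting if $0\le h'\le n+1$ and
$\delta(q,\sigma_{h'})$ is true when $x\in I$ is read as $\mu'\in I$, $p$ as
``$(p,\mu',h')$ is accepting'', and $x.p$ as ``$(p,0,h')$ is accepting''.
\end{quote}
These are the roots of finite run trees whose leaves are all $\top$. The
automaton accepts $\rho,i$ if $(\mathit{init},0,i)$ is accepting. Its
\emph{language} consists of the words on which $(\mathit{init},0,0)$ is
accepting.

In a \textbf{2-way 1-ATA-rfl} the locations are partitioned into partially
ordered \emph{islands}. Each island has a \emph{header} location, and
$\mathit{init}$ is a header. A location that occurs without reset in
$\delta(q,\sigma)$ is a non-header of the island of $q$. A location that
occurs with reset is the header of a strictly lower island.

\section{Non-Adjacent Fragments}

A set $\I$ of intervals is \textbf{non-adjacent} if $\inf I\ne\sup J$ for all
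$I,J\in\I$, including $I=J$. This is the definition of \cite{Source}. We call
$\I$ \emph{weakly non-adjacent} if $\inf I=\sup J$ happens only when both are
$0$. This is the definition of \cite{KMMP21}.

The non-adjacent (NA) fragments require a non-adjacent set of intervals in
each modality of a PnEMTL formula, in each block of an AF-GQMSO formula, and
in the guards of each island of a 2-way 1-ATA-rfl.\footnote{In \cite{Source} a
transition is a formula $\delta(q,\sigma,g)$ in disjunctive normal form, with
at most one guard $g$ written outside it. This is the special case
$\bigvee_g(g\wedge\delta(q,\sigma,g))$ of our format. Conversely, put
$\delta(q,\sigma)$ in disjunctive normal form and intersect the guards within
each disjunct, dropping it if the intersection is empty. This creates no new
infimum and no new supremum, so it preserves both kinds of non-adjacency.}
They are called NA-PnEMTL, NA-GQMSO and NA-2-way 1-ATA-rfl. The weakly
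non-adjacent fragments are defined in the same way.

\section{Expressive Equivalences}

\begin{theorem}\label{thm:main}
2-way 1-ATA-rfl $\cong$ PnEMTL $\cong$ GQMSO, and
\[
\text{NA-2-way 1-ATA-rfl}~\cong~\text{NA-PnEMTL}~\cong~\text{NA-GQMSO}.
\]
The weakly non-adjacent fragments are equivalent to the non-adjacent ones.
\end{theorem}

As in \cite{Source}, the equivalence transfers the known decidability of
NA-PnEMTL to the other two formalisms.

\begin{corollary}\label{cor:dec}
Satisfiability of NA-GQMSO is decidable. Emptiness of NA-2-way 1-ATA-rfl is
decidable in elementary time.
\end{corollary}

Lemmas~\ref{lem:chain}--\ref{lem:cut} prove the theorem for the unrestricted
and the weakly non-adjacent formalisms. Lemma~\ref{lem:zero} then removes
adjacency at $0$.

\begin{lemma}\label{lem:chain}
\textbf{PnEMTL $\subseteq$ 2-way 1-ATA-rfl.} The translation preserves weak
non-adjacency.
\end{lemma}

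\begin{proof}
By induction on $\varphi$ we construct headers $q_\varphi$ and
$\bar q_\varphi$ such that, at every position $i$, the state $(q_\varphi,0,i)$
is accepting iff $\varphi$ holds, and $(\bar q_\varphi,0,i)$ is accepting iff
$\varphi$ fails. Resets lead only to the islands of proper subformulae.

For a negation, exchange the two headers. For $a\in\Sigma$ and for
$\alpha\wedge\beta$, each header steps forward and passes to a backward
location, which reads position $i$. For $a$, this location tests
$a\in\sigma_i$, respectively $a\notin\sigma_i$. For $\alpha\wedge\beta$, its
transition is $x.q_\alpha\wedge x.q_\beta$, respectively
$x.\bar q_\alpha\vee x.\bar q_\beta$.

Let $\varphi=\F^k_{I_1,\dots,I_k}(\re_1,\dots,\re_{k+1})(S)$. Take the $\re_j$
disjoint, each with one initial state, which has no incoming edge. Label all
their edges with $[0,\infty)$. For $j\le k$, copy each edge of $\re_j$ that
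enters a final state, redirect the copy to the initial state of $\re_{j+1}$,
and label the copy with $I_j$. The states become the forward locations of an
island, whose header $q_\varphi$ is the initial state of $\re_1$. Put
$\delta(p,\rem)=\top$ iff $p$ is final in $\re_{k+1}$, and for
$\sigma\in\Gamma$ put
\[
\delta(p,\sigma)=\bigvee_{p\xrightarrow{B,\,I}p'}\Big(x\in I\wedge p'\wedge
\bigwedge_{\alpha\in B}x.q_\alpha\wedge
\bigwedge_{\alpha\in S\setminus B}x.\bar q_\alpha\Big).
\]
The resets check that $B=S_h$ at the position $h$ being read, and the $k$
copied edges of a run mark the witnesses. So $q_\varphi$ is correct.

The island of $\bar q_\varphi$ is the dual, with a forward location $\bar p$
for each $p$. Put $\delta(\bar p,\rem)=\top$ iff $\delta(p,\rem)=\bot$, and
\[
\delta(\bar p,\sigma)=\bigwedge_{p\xrightarrow{B,\,I}p'}\Big(x\notin I\vee
\bar p'\vee\bigvee_{\alpha\in B}x.\bar q_\alpha\vee
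\bigvee_{\alpha\in S\setminus B}x.q_\alpha\Big).
\]
Here $x\notin I$ is the disjunction of the guards $x\in J$ over the components
$J$ of $[0,\infty)\setminus I$. By De Morgan's laws and induction on $n-h$,
exactly one of $(p,\mu,h)$ and $(\bar p,\mu,h)$ is accepting, for every
position $h$ and every $\mu\ge0$. So $\bar q_\varphi$ is correct.

The first island uses only the $I_j$ and $[0,\infty)$. In the second, every
non-zero infimum is some $\sup I_j$, and every finite supremum is some
$\inf I_j$. Hence weak non-adjacency is preserved. For $\Pa$, use backward
locations and the marker $\lem$, and replace each guard $x\in J$ by
$x\in-J$. \qed
\end{proof}

We now come to the main step. Extend AF-GQMSO by \emph{clock atoms}
$y\in t{+}I$, meaning $\tau_y-\tau_t\in I$, for one fixed variable $t$. Call a
formula $\theta(t)$ of this extension \emph{positive} if it has no free
variable other than $t$, it does not quantify $t$, and every clock atom lies
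outside all blocks and under an even number of negations. Clock atoms may lie
under any first or second order quantifiers.

\begin{lemma}\label{lem:window}
Let $\theta(t)$ be positive, and let $\I$ be the set of intervals in its clock
atoms. For $\J\subseteq\I$, obtain $\theta_\J$ by replacing each clock atom
$y\in t{+}I$ by $f_I\le y\le\ell_I$ if $I\in\J$, and by false otherwise, where
$f_I,\ell_I$ are fresh variables. Then $\theta(t)$ is equivalent to the
AF-GQMSO formula
\[
\bigvee_{\J\subseteq\I}\
\big(\texists f_I\in t{+}I\ \ \texists\ell_I\in t{+}I\big)_{I\in\J}\,.\
\theta_\J .
\]
\end{lemma}

\begin{proof}
The window $W_I=\{y\mid\tau_y-\tau_t\in I\}$ consists of consecutive
positions. If $\theta$ holds, take $\J=\{I\mid W_I\ne\emptyset\}$,
$f_I=\min W_I$ and $\ell_I=\max W_I$. No atom changes its value, so
$\theta_\J$ holds. Conversely, for any $\J$ and any $f_I,\ell_I\in W_I$, each
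replacement implies the atom it replaces. Since these atoms occur positively,
$\theta_\J$ implies $\theta$. \qed
\end{proof}

\begin{lemma}\label{lem:ata}
\textbf{2-way 1-ATA-rfl $\subseteq$ AF-GQMSO.} The intervals of each resulting
block are guards of a single island, so both kinds of non-adjacency are
preserved.
\end{lemma}

\begin{proof}
For each location $q$ we construct a formula $\Acc_q(t)$ and sentences
$\Acc_q(0)$ and $\Acc_q(n{+}1)$, where $\Acc_q(h)$ says that $(q,0,h)$ is
accepting. Then $\Acc_{\mathit{init}}(t)$ is the required formula. Let $P$ be
the island of $q$, and assume by induction that the lower islands have been
treated.

A move without reset takes a state $(p,\tau_y-\tau_t,y)$ with $p\in P$ to
states of the same form, with the same $t$. We describe a set of such states
by sets $X_p$ of head indices, one for each $p\in P$. For the moment, let
variables range over the two markers as well. Let $D_p(z)$ be the disjunction
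over all $\sigma\in\Gamma\cup\{\lem,\rem\}$ of
``$\sigma_z=\sigma$''${}\wedge\delta(p,\sigma)$, after the substitutions
\[
x\in I\ \mapsto\ z\in t{+}I,\qquad r\ \mapsto\ X_r(z),\qquad
x.r\ \mapsto\ \Acc_r(z).
\]
Define
\begin{equation}\label{eq:lfp}
\theta_q(t,h)=\forall(X_p)_{p\in P}.\ \Big[X_q(h)\vee\bigvee_{p\in P}
\exists y\exists z.\big(z=y{+}d_p\wedge D_p(z)\wedge\neg X_p(y)\big)\Big].
\end{equation}
The disjunction over $P$ says that $(X_p)$ is not closed under the acceptance
rule. Hence $\theta_q(t,h)$ says that $(q,\tau_h-\tau_t,h)$ lies in every
closed family, that is, it is accepting. No clock atom in (\ref{eq:lfp}) is
negated.

Take $h$ to be $t$, $0$ or $n+1$, and remove the markers from the range of the
variables as follows. Split each $\forall X$ into a conjunction over the four
truth values of $X(0),X(n{+}1)$. Replace $\exists y.\chi(y)$ by
$\chi(0)\vee\chi(n{+}1)\vee\exists y.\chi(y)$, and likewise for $z$. An atom
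that now mentions a marker is a truth constant, or says that a variable is the
first or last position, or is a sentence $\Acc_r(0)$ or $\Acc_r(n{+}1)$, or is
a clock atom. Since $\tau_0=\tau_1$, the clock atom $0\in t{+}I$ can be
written $\exists y.(y\text{ is first}\wedge y\in t{+}I)$, and symmetrically
for $n+1$.

This gives three positive formulae in $t$, to which we apply
Lemma~\ref{lem:window}. The one for $h=t$ is $\Acc_q(t)$. The other two,
evaluated at the first and the last position respectively, are $\Acc_q(0)$ and
$\Acc_q(n{+}1)$. \qed
\end{proof}

\begin{lemma}\label{lem:af}
\textbf{GQMSO $\subseteq$ AF-GQMSO.}
\end{lemma}

\begin{proof}
Treat the blocks from the inside out. In a block whose body is in AF-GQMSO,
rewrite $\texists y\in t{+}I.\,\chi$ as $\exists y.(y\in t{+}I\wedge\chi)$.
Rewrite $\tforall y\in t{+}I.\,\chi$ as
$\forall y.(\chi\vee\bigvee_Jy\in t{+}J)$, where $J$ ranges over finitely many
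intervals whose union is $\mathbb{R}\setminus I$. The result is positive, so
Lemma~\ref{lem:window} applies. \qed
\end{proof}

\begin{lemma}\label{lem:cut}
\textbf{AF-GQMSO $\subseteq$ PnEMTL.} The translation preserves weak
non-adjacency.
\end{lemma}

\begin{proof}
Every formula $\phi(t)$ is a block with $k=0$. So it suffices to translate
blocks $\texists t_1\in t{+}I_1\dots\texists t_k\in t{+}I_k.\,\phi$, by
induction on their nesting depth. Let $S$ consist of $\Sigma$ and the
translations of the blocks that are atoms of $\phi$. Then $\phi$ is an
MSO$[<]$ formula about the untimed word $S_1\dots S_n$.

Take a disjunction over the orderings of $t,t_1,\dots,t_k$, with ties allowed.
In each case, merge equal variables and intersect their intervals. A variable
equal to $t$ is replaced by $t$, and the case is dropped unless its interval
contains $0$. Intersect the intervals of variables after $t$ with
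$[0,\infty)$, and those of variables before $t$ with $(-\infty,0]$. Drop the
case if an intersection is empty. Each remaining case asks for positions
\[
u_l<\dots<u_1<t<v_1<\dots<v_m,\qquad
\tau_t-\tau_{u_j}\in H_j,\quad\tau_{v_j}-\tau_t\in J_j,
\]
that satisfy an MSO$[<]$ formula, where $H_j,J_j\subseteq[0,\infty)$.

By the BET theorem, an automaton recognizes the models of that formula with
these $l+m+1$ positions underlined. Fixing the transitions that read the
underlined letters, we write its language as a finite union of products
\[
K_{l+1}\,\underline{C_l}\,K_l\cdots\underline{C_1}\,K_1\,\underline{B_0}\,
L_1\,\underline{B_1}\cdots L_m\,\underline{B_m}\,L_{m+1},
\]
with letters $B_j,C_j\in2^S$ and regular languages $K_j,L_j$ over $2^S$. The
required positions exist for such a product iff the following holds at $t$:
\begin{align*}
\bigwedge_{\alpha\in B_0}\alpha\ \wedge
\bigwedge_{\alpha\in S\setminus B_0}\neg\alpha\
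&\wedge\ \F^m_{J_1,\dots,J_m}(L_1B_1,\dots,L_mB_m,L_{m+1})(S)\\
&\wedge\ \Pa^l_{H_1,\dots,H_l}(K_1^RC_1,\dots,K_l^RC_l,K_{l+1}^R)(S).
\end{align*}
The translation is the disjunction over all cases and products. Every non-zero
infimum of a $J_j$ or a $-H_j$ is the infimum of one of $I_1,\dots,I_k$, and
likewise for suprema. So weak non-adjacency is preserved. \qed
\end{proof}

It remains to deal with the constant $0$. A comparison with $0$ can be checked
locally, because a delay is $0$ iff each of its steps takes no time.

\begin{lemma}\label{lem:zero}
Weakly non-adjacent PnEMTL is included in NA-PnEMTL and in NA-2-way
1-ATA-rfl.
\end{lemma}

\begin{proof}
Let $\tick^+$ say that there is a next position and that its time stamp is
larger. This is an $\F^1_{(0,\infty)}$ modality whose first segment has one
letter. It and its negation are recognized by islands with one forward
location, whose transitions on $\Gamma\cup\{\rem\}$ are $x\in(0,\infty)$ and
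$x\in(-\infty,0]$ respectively. Let $\tick^-$ be the mirror image. These
formulae and islands are non-adjacent.

From all other modalities we remove the interval $[0,0]$ and the intervals
that are open at $0$, working from the inside out. Given
$\F^k_{I_1,\dots,I_k}(\re_1,\dots,\re_{k+1})(S)$, take a disjunction over the
number $m$ of witnesses at delay $0$. Case $m$ means that $\tick^-$ holds
nowhere in the first $m$ segments and, if $m<k$, somewhere in segment $m+1$.
Add $\tick^-$ to $S$ and let the automata check this. Drop the case if
$0\notin I_j$ for some $j\le m$, or if $I_j=[0,0]$ for some $j>m$. Otherwise
replace $I_1,\dots,I_m$ by $[0,\infty)$, and add the point $0$ to each later
$I_j$ with infimum $0$. This does not change the meaning, since the automata
already decide which delays are $0$. Treat $\Pa$ in the same way, using
$\tick^+$.

These changes preserve weak non-adjacency, and now no interval has supremum
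$0$. So the formula is non-adjacent. Translate it by Lemma~\ref{lem:chain},
using the islands above for $\tick^\pm$. Each interval $I$ of another modality
has positive infimum or contains $[0,1)$. Thus neither $I$ nor a component of
$[0,\infty)\setminus I$ has supremum $0$. The islands of an $\F$ modality,
which are weakly non-adjacent, are therefore non-adjacent. By reflection, so
are those of a $\Pa$ modality. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:chain}, \ref{lem:ata} and~\ref{lem:cut} form a cycle of
inclusions. Together with Lemma~\ref{lem:af}, it gives the unrestricted
equivalences. The same cycle shows that the three weakly non-adjacent
fragments are equivalent. By Lemma~\ref{lem:zero} they are included in
NA-PnEMTL and in NA-2-way 1-ATA-rfl, and then by Lemma~\ref{lem:ata} in
NA-GQMSO. The reverse inclusions hold by definition. \qed
\end{proof}

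The equivalences also hold for languages, where a formula is evaluated at
position $1$. The sentence $\Acc_{\mathit{init}}(0)$ defines the language of
an automaton. Conversely, the language of $\varphi$ is accepted from a new
forward location with transition $x.q_\varphi$ on $\Gamma$.

\begin{proof}[of Corollary~\ref{cor:dec}]
By \cite{KMMP21}, satisfiability of weakly non-adjacent PnEMTL over finite
timed words is in EXPSPACE. (There, witnesses may coincide and consecutive
segments share a position. To obtain that form, remove $\varepsilon$ from
$\re_1,\dots,\re_k$ and prefix every $\re_j$ by an arbitrary letter.) Our
translations are effective, so both problems are decidable.

For an automaton, Lemma~\ref{lem:ata} produces exponentially many distinct
blocks. In Lemma~\ref{lem:cut}, nested blocks enter only as letter predicates.
Apart from them, each body is an instance of (\ref{eq:lfp}), with a number of
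quantifier alternations bounded by an absolute constant. So each use of the
BET theorem costs a tower of exponentials of fixed height, and the whole
translation is elementary. \qed
\end{proof}

\section{Conclusion and Discussion}

\textbf{Conclusion}: We have proved the equivalences (\ref{eq:main}) and their
non-adjacent version from the BET theorem alone. Both the passage from
automata to logic and the removal of universal metric quantifiers are
instances of Lemma~\ref{lem:window}. The proof also shows that the two
definitions of non-adjacency in \cite{Source} and \cite{KMMP21} give the same
expressive power.

\smallskip\noindent
\textbf{Discussion}: Lemma~\ref{lem:window} gives a more liberal syntax for
NA-GQMSO. Constraints measured from one point may be placed under arbitrary
first and second order quantifiers, as long as they occur positively and their
intervals are non-adjacent.

Our translations are not optimized for size. The exact EXPSPACE bound for
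emptiness is a separate statement \cite[Theorem~2]{Source}, based on a closer
look at the reductions of \cite{Source,KMMP21}. We have not reproved it; the
route through MSO taken here gives only an elementary bound.

\end{document}
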